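# The sharp threshold for partial alignment of several sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subsample an Erdős–Rényi graph $G(n,\lambda/n)$ independently $m$ times, keeping each edge with probability $s$, and hide the vertex correspondence. For every $m$ and $s$ we determine the threshold $\lambda_c$ above which a positive fraction of the correspondence can be recovered. It is given by a fixed-point equation on the partitions of $\{1,\dots,m\}$. Vassaux and Massoulié conjectured that the threshold is $\lambda s(1-(1-s)^{m-1})=1$. We show that this is false for all $m\ge3$ and $0<s<1$. We also show that $\lambda_c$ is then strictly below the two-graph threshold $1/s^2$.

## 1. Introduction

### The problem

Fix $m\ge2$, $\lambda>0$ and $s\in(0,1)$. Let $V_1,\dots,V_m$ be disjoint copies of $[n]$. An *alignment* is a set of $n$ tuples $v=(v^1,\dots,v^m)\in V_1\times\dots\times V_m$ covering every vertex exactly once.

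Let $\pi$ be a uniform alignment, and put a *parent graph* $G(n,\lambda/n)$ on the set $\pi$. Each parent edge $e=uv$ gets an independent *type* $S_e\subseteq[m]$, which contains each $i$ independently with probability $s$. The graph $G_i$ on $V_i$ has the edges $\{u^i,v^i\}$ with $i\in S_{uv}$. We observe $G=(G_1,\dots,G_m)$. The *overlap* of an estimated alignment $\hat\pi$ is $|\hat\pi\cap\pi|/n$.

A *slot* is a pair of distinct vertices in the same $V_i$, and we regard $G$ as a set of slots. The $m$ slots $\{u^i,v^i\}$ are the *copies* of $uv$. "With high probability" (w.h.p.) refers to $n\to\infty$, and constants may depend on all fixed parameters.

### Previous results

For $m=2$, the threshold for positive overlap is $\lambda s^2=1$. Impossibility is due to Ganassali, Massoulié and Lelarge [10], and sharp achievability to Ding and Du [8]. Vassaux [15] extended this to pairs of inhomogeneous graphs.

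For general $m$, put
$$\kappa=s\bigl(1-(1-s)^{m-1}\bigr).$$
Under the true alignment, $G_1\cap(G_2\cup\dots\cup G_m)$ has mean degree $\lambda\kappa$. At logarithmic degrees, the threshold for *exact* alignment is the connectivity threshold of this graph (Ameen and Hajek [2]; Rácz and Zhang [14]).

At constant degree, Vassaux and Massoulié [16] proved that positive overlap is impossible when $\lambda\kappa<1$. They conjectured that it is possible when $\lambda\kappa>1$ [16, Conjecture 1]. Ameen and Hajek [3] obtained analogous converses at other densities, and noted that converses of this kind are not tight for Gaussian weights. To my knowledge, the only sufficient condition available at constant degree was $\lambda s^2>1$, under which each pair of graphs can be partially matched on its own.

### Results

Order the partitions of $[m]$ by refinement, with join $\vee$, meet $\wedge$, bottom $\hat0$ (all singletons) and top $\hat1$ (one block). Let $r(P)=m-\#\{\text{blocks of }P\}$. Let $P|S$ be obtained from $P$ by making every element outside $S$ a singleton.

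A law $\mu$ on partitions is a *fixed point* if
$$\bigvee_{k=1}^N P_k|S_k\ \sim\ \mu ,\tag{1}$$
where $N\sim\mathrm{Poisson}(\lambda)$, $P_k\sim\mu$, the $S_k$ are random types, and all are independent. With $P,P'\sim\mu$ and a type $S$, all independent, set
$$\Phi(\mu)=\frac\lambda2\,\mathbb E\,r(P|S\vee P'|S)-\mathbb E\,r(P).$$
Define
$$\gamma(\lambda,s)=\max_{\mu\text{ fixed point}}\Phi(\mu),\qquad \lambda_c(m,s)=\inf\{\lambda:\gamma(\lambda,s)>0\}.$$

**Theorem 1 (sharp threshold).** Let $m\ge2$ and $0<s<1$.

(a) If $\lambda>\lambda_c$, there are $c>0$ and an estimator whose overlap is at least $c$ w.h.p.

(b) If $\lambda<\lambda_c$, then for every estimator and all $i\ne j$, the fraction of $V_i$ matched correctly to $V_j$ tends to $0$ in probability.

Let $\mathbb P$ be the law of $G$, and let $\mathbb Q$ be the product of the laws of $G_1,\dots,G_m$.

**Theorem 2 (divergence).** $D(\mathbb P\|\mathbb Q)=(\gamma(\lambda,s)+o(1))\,n\log n$.

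**Theorem 3 (location of the threshold).** For all $m\ge3$ and $0<s<1$,
$$\frac1\kappa<\lambda_c(m,s)<\frac1{s^2},\qquad \lambda_c(m,s)\le\frac{2(m-1)}{ms-1+(1-s)^m}.$$
Moreover, $s^2\lambda_c(3,s)\ge243/256$.

So the conjecture of [16] fails for every $m\ge3$ and every $s\in(0,1)$. For $m=3$ and $s=1/2$ it predicts $8/3$, whereas $3.79<\lambda_c<4$. Theorem 3 also gives a range of $\lambda$ in which the $m$ graphs can be partially aligned although no two of them can be on their own. We make no claim at $\lambda=\lambda_c$, and our estimator is not efficient.

### Method

Our counting step resembles an argument of Rácz and Sridhar [13]. They score a matching by the number of edges it identifies and lift the matching to vertex pairs. They then factor the generating function of the score, evaluated at a power of $n$, over the orbits of the lift. They also separate the $e^{O(n)}$ choices of a matched set from the $n^{\Theta(n)}$ choices of a matching.

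We score and count *partial gluings* of $m$ graphs (Section 4). Under $\mathbb P$ there is no usable cycle decomposition when $m\geq3$, which is the obstacle identified in [16]. We therefore factor the generating function under $\mathbb Q$ and transfer it to $\mathbb P$ by a sharp entropy bound (Sections 2 and 3). This shows that only $n^{o(n)}$ gluings have nearly maximal score. A martingale argument turns this short list into an estimator (Section 5).

## 2. The maximal gain

A *field* $\mathbf P=(P_v)_{v\in\pi}$ assigns a partition of $[m]$ to each parent vertex. Put
$$\operatorname{gain}(\mathbf P)=\sum_{e=uv}r\bigl((P_u\wedge P_v)|S_e\bigr)-\sum_v r(P_v),\qquad \Gamma=\max_{\mathbf P}\operatorname{gain}(\mathbf P)\ge0 .$$
If the vertices $v^1,\dots,v^m$ are glued according to $P_v$, the gain is the number of edges saved minus the number of vertices saved.

**Proposition 4.** $\Gamma/n\to\gamma$ in $L^1$, and the maximum defining $\gamma$ is attained by a law invariant under permutations of $[m]$. If $\gamma>0$, there is $c>0$ such that for every $\delta>0$, w.h.p. some field has gain at least $(\gamma-\delta)n$ and has $P_v=\hat1$ at $cn$ or more vertices.

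Adding an edge cannot decrease $\Gamma$, and changing one edge changes it by at most $m$. Proposition 4 therefore implies that $\gamma$ is continuous in $(\lambda,s)$ and nondecreasing in $\lambda$.

The proof compares $\Gamma$ with the dimension of a space of flows. This is in the spirit of Friedman's maximum excess [9] and of the rank computation in [5].

### Electrical preliminaries

Let $W_P\subseteq\mathbb R^m$ consist of the vectors summing to zero on each block of $P$, and let $I_P$ be the orthogonal projection onto it. Then $\dim W_P=r(P)$ and $W_{P\vee P'}=W_P+W_{P'}$. The space $W_{P|S}$ consists of the vectors of $W_P$ supported on $S$.

For a positive semidefinite matrix $A$, put
$$\mathcal E_A(x)=\sup_h\{2\langle h,x\rangle-\langle h,Ah\rangle\}.$$
This equals $\langle x,A^+x\rangle$ on the range of $A$, where $A^+$ is the pseudoinverse, and is infinite elsewhere. We have $\mathcal E_{A+B}(x)=\min_y\{\mathcal E_A(y)+\mathcal E_B(x-y)\}$. The parallel sum $A:B=A-A(A+B)^+A$ of [4] satisfies
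$$\langle h,(A:B)h\rangle=\min_g\{\langle g,Ag\rangle+\langle h-g,B(h-g)\rangle\},\qquad \mathcal E_{A:B}=\mathcal E_A+\mathcal E_B .$$

Let $C$ be the Laplacian of a weighted graph on $[m]$. Its range is $W_{P(C)}$, where $P(C)$ is the partition into connected components. Define $\varphi_S(C)$ by
$$\langle h,\varphi_S(C)h\rangle=\min_g\Bigl\{\langle g,Cg\rangle+\sum_{i\in S}(h_i-g_i)^2\Bigr\}.$$
This attaches a unit resistor to each node of $S$ and eliminates the old nodes. By the star–mesh transform, $\varphi_S(C)$ is again a Laplacian. We have $\mathcal E_{\varphi_S(C)}(x)=|x|^2+\mathcal E_C(x)$ if $x$ is supported on $S$, and it is infinite otherwise. Hence
$$P(\varphi_S(C))=P(C)|S,\qquad \varphi_S(C)\le I_{P(C)|S}.$$
We also set $\varphi_S(\infty)=I_{\hat1|S}$.

Let $\Pi_S(C,C')=C:\varphi_S(C')$. Its energy is $|x|^2+\mathcal E_C(x)+\mathcal E_{C'}(x)$ for $x$ supported on $S$, and is infinite otherwise. So $\Pi_S$ is symmetric in $C,C'$ and has trace at most $m$. Being defined by infima, $\varphi_S$ and $\Pi_S$ are monotone, and continuous along decreasing sequences.

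Write $F=\varphi_S(C)$, $F'=\varphi_S(C')$ and $\Pi=\Pi_S(C,C')$. We claim that
$$\operatorname{Tr}[F'(F'+C)^+]+\operatorname{Tr}[F(F+C')^+]=r\bigl(P(C)|S\vee P(C')|S\bigr)-\operatorname{Tr}\Pi.\tag{2}$$
Indeed, $\Pi=F':C$ gives $\operatorname{Tr}[F'(F'+C)^+]=\operatorname{rank}F'-\operatorname{Tr}[F'^+\Pi]$, and likewise for $F$. On $\operatorname{ran}\Pi=\operatorname{ran}F\cap\operatorname{ran}F'$ we have $\mathcal E_F+\mathcal E_{F'}=\mathcal E_\Pi+|\cdot|^2$. Therefore $\operatorname{Tr}[F^+\Pi]+\operatorname{Tr}[F'^+\Pi]=\operatorname{rank}\Pi+\operatorname{Tr}\Pi$, which gives (2).

### Proof of Proposition 4

**A distinguished fixed point.** On a Poisson$(\lambda)$ Galton–Watson tree with random edge types, set
$$C_v^0=\infty,\qquad C_v^{d+1}=\sum_{w\text{ child of }v}\varphi_{S_{vw}}(C_w^d).$$
These matrices decrease to Laplacians $C_v$ satisfying the same recursion. So the law $\mu_*$ of $P(C_v)$ is a permutation-invariant fixed point.

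Let $C,C'$ be independent copies of the limit at the root, and put $\beta=\frac\lambda2\mathbb E\operatorname{Tr}\Pi_S(C,C')$. Write $\operatorname{rank}C=\operatorname{Tr}[CC^+]$ and expand the first factor over the children. The Mecke formula for Poisson sums gives
$$\mathbb E\,r(P(C))=\lambda\,\mathbb E\operatorname{Tr}[F'(F'+C)^+].\tag{3}$$
By (2) and symmetry, $\Phi(\mu_*)=\beta$.

**It maximizes $\Phi$.** Let $\mu$ be any fixed point. By Kolmogorov extension, label the tree with partitions $P_v\sim\mu$ satisfying (1) at every vertex, so that the labelled subtrees of the children are i.i.d. For $\eta>0$ consider the recursion
$$\tilde C_v=\sum_w\bigl(\varphi_{S_{vw}}(\tilde C_w)+\eta I_{P_w|S_{vw}}\bigr).$$
Iterating it from $\sum_w(1+\eta)I_{P_w|S_{vw}}$ gives a decreasing sequence. The limit solves the recursion, and the $\eta$-terms ensure that $P(\tilde C_v)=P_v$.

Formula (3) holds for $\tilde C$, with $F'=\varphi_S(\tilde C')$ replaced by a larger matrix of the same range. The quantity
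$$\operatorname{Tr}[F'(F'+\tilde C)^+]=\operatorname{rank}(F'+\tilde C)-\operatorname{Tr}[\tilde C(F'+\tilde C)^+]$$
can only increase under such a replacement. So (2) gives $\Phi(\mu)\le\frac\lambda2\mathbb E\operatorname{Tr}\Pi_S(\tilde C,\tilde C')$.

Now $\tilde C\le C^{d,\eta}$, where $C^{d,\eta}$ is defined like $C^d$ with $\varphi_S+\eta I_{\hat1}$ in place of $\varphi_S$. Letting $\eta\downarrow0$ and then $d\to\infty$ gives $\Phi(\mu)\le\beta$. Thus $\gamma=\beta$.

**Upper bound on $\Gamma$.** Orient the parent edges, and let
$$\partial:\bigoplus_eW_{\hat1|S_e}\to\bigoplus_vW_{\hat1}$$
be the divergence map. For any field, $\partial$ maps $\bigoplus_{e=uv}W_{(P_u\wedge P_v)|S_e}$ into $\bigoplus_vW_{P_v}$. Therefore
$$\Gamma\le\dim\ker\partial=\sum_e\operatorname{Tr}\Theta_{ee},$$
where $\Theta$ is the orthogonal projection onto $\ker\partial$.

Suppose the depth-$d$ neighbourhood of $e=uv$ is a tree, and compute $C_u^d,C_v^d$ on its two sides. Induction on $d$ shows that any $f\in\ker\partial$ with $f_e=x$ satisfies
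$$\|f\|^2\ge|x|^2+\mathcal E_{C_u^d}(x)+\mathcal E_{C_v^d}(x).$$
Since $\langle h,\Theta_{ee}h\rangle=\max_{f\in\ker\partial}\{2\langle h,f_e\rangle-\|f\|^2\}$, we get $\Theta_{ee}\le\Pi_{S_e}(C_u^d,C_v^d)$. The two sides of a typical edge converge locally to independent Galton–Watson trees. Letting $n\to\infty$ and then $d\to\infty$ gives $\limsup\mathbb E\Gamma/n\le\beta$.

**Lower bound on $\Gamma$.** On the tree, let $P_v^*$ be the partition $P(C)$ computed with $v$ as the root. Consider an edge $uv$ of type $S$ whose two sides give the partitions $P$ and $P'$. Then $P_u^*=P\vee(P'|S)$ and $P_v^*=P'\vee(P|S)$, and both are at least $P|S\vee P'|S$. So, at the root $o$,
$$\mathbb E\Bigl[\tfrac12\sum_{w\sim o}r\bigl((P_o^*\wedge P_w^*)|S_{ow}\bigr)-r(P_o^*)\Bigr]\ge\Phi(\mu_*)=\gamma .$$

Approximate $P_o^*$ in probability by a function of a finite neighbourhood of $o$. By unimodularity of the tree, this changes the expectation above by an arbitrarily small amount. Apply this local rule to the parent graph, which converges locally in probability to the tree. W.h.p. we obtain a field with gain at least $(\gamma-\delta)n$ and with $P_v=\hat1$ at $(\mu_*(\hat1)-\delta)n$ or more vertices. Together with the upper bound, this gives convergence in $L^1$.

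Finally, if $\gamma>0$ then $\mu_*$ is not concentrated on $\hat0$. By symmetry, any two elements share a block with positive probability. Then (1) gives $\mu_*(\hat1)>0$. ∎

## 3. The entropy of the observation

**Proposition 5.** $H(G)\ge(m\lambda s/2-\gamma-o(1))\,n\log n$.

We use the Aizenman–Sims–Starr scheme [1] with pinning [11, 7]. It bounds the entropy increment by a difference of posterior entropies. We then bound this difference by $\Gamma$, by rounding posterior information into partitions.

### Rounding

The following lemma is a form of Narayanan's principal sequence of partitions [12]. That sequence was used for clustering in [6] and for matching feature vectors in [17].

Let $\Omega$ be finite, and let $t:2^\Omega\to\mathbb R$ be supermodular, with $t(A)=0$ for $|A|\le1$. Call a nonempty set $A$ *$\theta$-strong* if
$$t(A)-\sum_{B\in\mathcal A}t(B)\ge\theta(|\mathcal A|-1)\quad\text{for every partition }\mathcal A\text{ of }A.$$

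**Lemma 6.** For $\theta>0$, the maximal $\theta$-strong sets form a partition $P^\theta(t)$ of $\Omega$, and
$$\int_0^\infty\bigl(|\Omega|-|P^\theta(t)|\bigr)\,d\theta=t(\Omega).$$

*Proof.* Put $g(A)=t(A)-\theta(|A|-1)$. Then $A$ is $\theta$-strong exactly when $g(A)\ge\sum_{B\in\mathcal A}g(B)$ for all $\mathcal A$. Among the partitions $P$ of $\Omega$ maximizing $\sum_{B\in P}g(B)$, take one with the fewest blocks. Its blocks are $\theta$-strong.

Suppose a $\theta$-strong set $A$ meets the blocks $B_1,\dots,B_k$. Repeated use of supermodularity gives
$$g(A)+\sum_jg(B_j)\le g\Bigl(\bigcup_jB_j\Bigr)+\sum_jg(A\cap B_j)\le g\Bigl(\bigcup_jB_j\Bigr)+g(A).$$
Merging these blocks loses nothing, so $k=1$. Hence $P=P^\theta(t)$.

The maximal value is piecewise linear in $\theta$, with slope $-(|\Omega|-|P^\theta(t)|)$. It equals $t(\Omega)$ at $\theta=0$ and vanishes for large $\theta$. ∎

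### An auxiliary model

Fix $\xi>0$, and put $\lambda_S=\lambda s^{|S|}(1-s)^{m-|S|}$ for $S\neq\emptyset$. Given counts $\mathbf k=((k_S)_S,k_0)$, draw a uniform alignment $\pi$ and then, independently:

- $k_S$ edges of each type $S$, each with two independent uniform endpoints in $\pi$;
- $k_0$ *pins*, which are independent uniform elements of $\pi$.

The observation $O$ consists of the $m$ resulting multigraphs and the multiset of pins.

Let $X$ be a further uniform element of $\pi$, and write $X^S=(X^i)_{i\in S}$. Let $Y_S$ be the first endpoint of a uniformly chosen edge of type $S$. Define
$$f_n(\mathbf k)=H(O),\qquad a_n^S(\mathbf k)=H(X^S\mid O),\qquad b_n^S(\mathbf k)=H(Y_S^S\mid O),$$
with $b_n^S=0$ if $k_S=0$. A bar denotes the average over independent Poisson counts $\mathbf K$, where $K_S$ has mean $\lambda_Sn/2$ and $K_0$ has mean $\xi n$.

The functions $a_n^S,b_n^S$ take values in $[0,m\log n]$. Total variation bounds for Poisson laws therefore give the following *shift property*: changing the means by $O(1)$ and shifting the counts by at most $\ell$ changes $\bar a_n^S$ and $\bar b_n^S$ by $O((1+\ell)n^{-1/2}\log n)$.

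**Lemma 7.** $\displaystyle \bar f_{n+1}-\bar f_n\ge m\log n-\bar a_{n+1}^{[m]}+\sum_S\frac{\lambda_S}2\bar b_n^S-O(1)$.

*Proof.* Let $\mathbf K^-$ have independent Poisson entries with means $\lambda_Sn^2/(2(n+1))$ and $\xi n$. Put $f^-=\mathbb Ef_n(\mathbf K^-)$.

*Adding an edge.* Let $e$ be the ordered pair of endpoints of a new edge of type $S$, restricted to the coordinates in $S$. The pairs $(O,e)$ and $(O+e,e)$ determine each other. So
$$f_n(\mathbf k+\mathbf 1_S)-f_n(\mathbf k)=H(e\mid O)-H(e\mid O+e)\le2a_n^S(\mathbf k)-b_n^S(\mathbf k+\mathbf 1_S).$$
We pass from $\mathbf K^-$ to $\mathbf K$ by adding independent Poisson numbers of edges with means $\lambda_S/2+O(1/n)$. By the shift property,
$$\bar f_n\le f^-+\sum_S\frac{\lambda_S}2\bigl(2\bar a_n^S-\bar b_n^S\bigr)+O(1).\tag{4}$$

*Adding a vertex.* Let $O'$ and $\mathbf K'$ be the observation and counts at size $n+1$, and let $X$ be a uniform tuple of that alignment. Let $\mathbf d$ record the number of pins at $X$, and the numbers of loops and of other edges of each type at $X$. Then
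$$\bar f_{n+1}=H(O',X\mid\mathbf K')-\bar a^{[m]}_{n+1}\ge H(O',X\mid\mathbf K',\mathbf d)-\bar a^{[m]}_{n+1}.$$

Delete $X$ and relabel each $V_i$ in increasing order. This leaves an observation $O^-$ of size $n$, whose counts $\mathbf K^-$ are independent of $\mathbf d$. Condition on $\mathbf K^-$ and $\mathbf d$. The non-loop edges at $X$ have types $S_1,\dots,S_k$ and independent uniform other endpoints $X_1,\dots,X_k$. The tuple $X$ is uniform on $[n+1]^m$ and independent of these relabelled objects.

The pair $(O',X)$ determines $X$ and $O^-$. It also determines the list $(X_j^{S_j})_{j\le k}$ up to at most $(k!)^m$ choices. Treating the earlier endpoints as pins gives
$$H\bigl((X_j^{S_j})_{j\le k}\mid O^-\bigr)\ge\sum_jH\bigl(X_j^{S_j}\mid O^-,X_1,\dots,X_{j-1}\bigr)=\sum_ja_n^{S_j}\bigl(\mathbf K^-+(j-1)\mathbf 1_0\bigr).$$
The number of $j$ with $S_j=S$ is Poisson with mean $\lambda_Sn/(n+1)$. Averaging and using the shift property,
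$$\bar f_{n+1}\ge m\log n+f^-+\sum_S\lambda_S\bar a_n^S-\bar a_{n+1}^{[m]}-O(1).$$
Now subtract (4). ∎

Ignoring edges of empty type, the Poisson model and the original model can be coupled to differ in $O(1)$ edges in expectation. So $\mathbb E\Gamma/n\to\gamma$ also holds in the Poisson model, and the entropies of the observed graphs in the two models differ by $O(\log n)$.

**Lemma 8.** $\displaystyle\sum_S\frac{\lambda_S}2\Bigl(|S|-\frac{\bar b_n^S}{\log n}\Bigr)-\Bigl(m-\frac{\bar a_n^{[m]}}{\log n}\Bigr)\le\gamma+o(1)$.

*Proof.* Include $\mathbf K$ in $O$. For $A\subseteq[m]$ and $v\in\pi$, put
$$p_A(x)=\Pr(X^A=x\mid O),\qquad t_v(A)=|A|+\log_np_A(v^A).$$
Each $X^i$ is uniform given $O$. So $t_v(A)=0$ for $|A|\le1$, and $t_v(A)\le|A|-1$ for nonempty $A$. For every $O$-measurable function $q\ge0$,
$$\mathbb E\,\frac{q(X^A)}{p_A(X^A)}\le\mathbb E\sum_xq(x).\tag{5}$$

*Most vertices are good.* Let $\delta=(\log n)^{-1/2}$. Call $v$ *good* if, for all $A,B\subseteq[m]$:

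1. $t_v(A)+t_v(B)\le t_v(A\cup B)+t_v(A\cap B)+\delta$;
2. $t_u(A)\le t_v(A)+\delta$ whenever $uv$ is an edge whose type contains $A$.

For the first condition, apply (5) on $A\cup B$ with $q=p_Ap_B/p_{A\cap B}$, which has total mass $1$. For the second, let $q(x)$ be the sum of $p_A(x')$ over all $x'$ such that $x'^i$ is adjacent to $x^i$ in $G_i$ for every $i\in A$. Its total mass is at most $\Delta^m$, where $\Delta$ is one plus the maximal parent degree, and $\mathbb E\Delta^m=O(\log^mn)$.

By Markov's inequality, the expected fraction of bad vertices is $O(n^{-\delta}\log^mn)=o(1)$. By Cauchy–Schwarz, the expected number of edges with a bad endpoint is $o(n)$. Call the other edges good.

*Reduction to a sum over the graph.* Taking $q=n^{-m}$ in (5) shows that the negative part of $t_X([m])$ has mean at most $1/\log n$. Hence
$$m-\frac{\bar a_n^{[m]}}{\log n}=\mathbb E\,t_X([m])\ge\frac1n\mathbb E\sum_{v\text{ good}}t_v([m])-o(1).\tag{6}$$

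The event $K_S=0$ has exponentially small probability. Otherwise, given the whole configuration, the law of $Y_S$ has density at most $n\Delta/K_S$ with respect to that of $X$. By data processing, the divergence of the posterior law of $Y_S^S$ from $p_S$ has mean $O(\log\log n)$. Thus
$$|S|-\bar b_n^S/\log n\le\mathbb E\,t_{Y_S}(S)_++o(1).$$
Let $u(e)$ be the first endpoint of $e$. Since $t_v\le m$ and $K_S/n\to\lambda_S/2$ in $L^1$,
$$\sum_S\frac{\lambda_S}2\Bigl(|S|-\frac{\bar b_n^S}{\log n}\Bigr)\le\frac1n\mathbb E\sum_{e\text{ good}}t_{u(e)}(S_e)_++o(1).\tag{7}$$

*Rounding.* For good $v$, the function $\tilde t_v(A)=t_v(A)+\delta\binom{|A|}2$ is supermodular. It vanishes for $|A|\le 1$, and is therefore nonnegative. Let $P_v^\theta=P^\theta(\tilde t_v)$ for good $v$, and $P_v^\theta=\hat0$ for bad $v$. All these partitions equal $\hat0$ once $\theta>1+m\delta$.

Let $uv$ be a good edge of type $S$. Then $|\tilde t_u-\tilde t_v|\le\delta$ on subsets of $S$. So a subset of $S$ that is $(\theta+3\delta)$-strong for $\tilde t_u$ is $\theta$-strong for both $\tilde t_u$ and $\tilde t_v$, and it lies in a block of $P_u^\theta\wedge P_v^\theta$. Lemma 6 with $\Omega=S$ gives
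$$\int_0^\infty r\bigl((P_u^\theta\wedge P_v^\theta)|S\bigr)\,d\theta\ge\tilde t_u(S)-3m\delta .$$
Using Lemma 6 also with $\Omega=[m]$ at each good vertex, we obtain
$$\sum_{e\text{ good}}\bigl(\tilde t_{u(e)}(S_e)-3m\delta\bigr)-\sum_{v\text{ good}}\tilde t_v([m])\le\int_0^{1+m\delta}\operatorname{gain}(\mathbf P^\theta)\,d\theta\le(1+m\delta)\Gamma .$$
Take expectations and combine with (6) and (7). ∎

*Proof of Proposition 5.* Since $\sum_S\lambda_S|S|=m\lambda s$, Lemmas 7 and 8 give
$$\bar f_{n+1}-\bar f_n\ge(m\lambda s/2-\gamma-o(1))\log n+\bar a_n^{[m]}-\bar a_{n+1}^{[m]}.$$
Summing over $n$ gives $\bar f_n\ge(m\lambda s/2-\gamma-o(1))n\log n$. On the other hand, $\bar f_n\le H(G)+\xi mn\log n+O(\log n)$. Let $\xi\downarrow0$. ∎

## 4. Counting gluings, and impossibility

A *gluing* $R$ is a partition of $V_1\cup\dots\cup V_m$ whose classes contain at most one vertex from each $V_i$. Its rank is $\rho(R)=mn-\#\{\text{classes}\}$.

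Lift $R$ to slots: two slots are *$R$-equivalent* if their endpoints lie in the same two classes. Each class $\mathcal O$ of slots has at most $m$ members. Define
$$J_R=\sum_{\mathcal O}\bigl(|G\cap\mathcal O|-1\bigr)_+,\qquad \operatorname{score}(R)=J_R-\rho(R),\qquad Z=\sum_Rn^{\operatorname{score}(R)}.$$
All three are functions of $G$ alone. A field $\mathbf P$ defines a gluing $R_{\mathbf P}$, obtained by splitting each $v\in\pi$ according to $P_v$. Its score equals $\operatorname{gain}(\mathbf P)$, so $Z\ge n^\Gamma$.

**Lemma 9.** $\mathbb E_{\mathbb Q}Z\le e^{O(n)}$.

*Proof.* Under $\mathbb Q$, the generating function of $J_R$ factors over the at most $mn^2$ classes of slots. At the argument $n$, each factor is at most
$$1+\sum_{k\ge2}\binom mk(\lambda/n)^kn^{k-1}\le1+(1+\lambda)^m/n.$$
So $\mathbb E_{\mathbb Q}n^{J_R}\le e^{O(n)}$, uniformly in $R$.

A gluing of rank $\rho$ is specified by the set of $\rho$ vertices that are not first in their class, together with the first vertex of the class of each. Hence
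$$\sum_Rn^{-\rho(R)}\le\sum_\rho\binom{mn}\rho (mn)^\rho n^{-\rho}=(1+m)^{mn}.\qquad∎$$

*Proof of Theorem 2.* We have $H(G_i)=\frac{\lambda s}2n\log n+O(n)$ and $D(\mathbb P\|\mathbb Q)=\sum_iH(G_i)-H(G)$. The variational inequality for divergence, Lemma 9 and Proposition 5 give
$$\mathbb E\Gamma\cdot\log n\le\mathbb E\log Z\le D(\mathbb P\|\mathbb Q)+\log\mathbb E_{\mathbb Q}Z\le(\gamma+o(1))\,n\log n .$$
By Proposition 4, the left side is $(\gamma+o(1))n\log n$. ∎

Since $\log Z-\Gamma\log n\ge0$, the same chain also shows that
$$\frac{\log Z}{n\log n}\to\gamma\quad\text{in probability under }\mathbb P.\tag{8}$$

*Proof of Theorem 1(b).* We show that a successful estimator would force a large divergence at a slightly larger $\lambda$. A similar comparison appears in [17].

Suppose that, along a subsequence, an estimated bijection $f_G:V_i\to V_j$ has at least $\delta n$ correct values with probability at least $\delta$. We may take the estimator to be deterministic. Choose $\lambda'\in(\lambda,\lambda_c)$, and let $\mathbb P',\mathbb Q'$ be the corresponding laws.

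For an observation $G'$, call $G^0\subseteq G'$ a *witness* if $f_{G^0}$ maps at least $k=\lceil cn\rceil$ edges of $G'\setminus G^0$ in $V_i$ to edges of $G'\setminus G^0$. Let $\mathcal A$ be the event that $|G'|\le m\lambda'n$ and a witness exists.

Under $\mathbb P'$, generate $G'$ from the model at $\lambda$ by adding parent edges. Each parent non-edge becomes an edge whose type contains $\{i,j\}$ independently, with probability at least $(\lambda'-\lambda)s^2/n$. Every such edge between correctly matched vertices counts towards a witness. So for small $c>0$ we have $\mathbb P'(\mathcal A)\ge\delta-o(1)$.

Under $\mathbb Q'$, let $G^0$ be a uniformly random subset of $G'$. It is a witness with probability at least $2^{-m\lambda'n}\mathbb Q'(\mathcal A)$. Given $G^0$, the other slots are occupied independently, each with probability at most $\lambda'/n$. So $G^0$ is a witness with probability at most $(\lambda')^{2k}/k!$. Hence $\mathbb Q'(\mathcal A)\le n^{-cn+o(n)}$, and
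$$D(\mathbb P'\|\mathbb Q')\ge\mathbb P'(\mathcal A)\log\frac1{\mathbb Q'(\mathcal A)}-\log2\ge(c\delta-o(1))\,n\log n .$$
This contradicts Theorem 2, because $\gamma(\lambda',s)=0$. ∎

## 5. Recovery above the threshold

We prove Theorem 1(a). Let $\lambda>\lambda_c$. By continuity, choose $0<s_0<s_1<s_2<s$ with $\gamma_0=\gamma(\lambda,s_0)>0$. Put $\varepsilon=1/10$.

Give each copy of each parent edge an independent uniform *arrival time* in $[0,1]$. Let $G(t)$ be the set of copies that have arrived by time $t$, so that $G=G(s)$. Given $G(t)$, the arrival times of its edges are i.i.d. uniform on $[0,t]$, independently of $\pi$ and the parent graph. In particular, the observer can simulate $(G(t))_{t\le s}$ from $G$. Let $(\mathcal F_t)$ be the filtration of this process.

For a slot $y$, put
$$p_t(y)=\Pr(y\text{ is a copy of a parent edge}\mid\mathcal F_t).$$
This is a right-continuous martingale with mean $\lambda/n$, and it depends on the past only through $G(t)$.

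Call a pair $uv$ of elements of $\pi$ *unseen* if none of its copies has arrived. For $t\le s$ we use three facts.

- **(F1)** Given $\pi$, the parent graph and $\mathcal F_t$, each copy of a parent edge that has not yet arrived does so at rate $1/(1-t)$.
- **(F2)** Given only $\mathcal F_t$, a slot $y\notin G(t)$ arrives at rate $p_t(y)/(1-t)$.
- **(F3)** Given $\pi$ and $\mathcal F_t$, different pairs $uv$ evolve independently. Each unseen pair is a parent edge with probability $\Theta(1/n)$.

We also need an elementary fact about random graphs.

- **(F4)** Let $U$ have $\Theta(n)$ elements. Suppose all but $O(n)$ of its pairs independently receive at most one of a fixed number of colours, each colour with probability $\Theta(1/n)$. Then w.h.p. $\Omega(n)$ elements of $U$ are incident to all colours.

Indeed, the number of such elements has mean $\Omega(n)$, and it has variance $O(n)$ by the Efron–Stein inequality.

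### Step 1: few candidates

Apply (8) and Proposition 4 to $G(s_0)$. There is a sequence $\delta_n\to0$, with $\delta_n\ge1/\log n$, such that w.h.p. both of the following hold:

- $Z\le n^{(\gamma_0+\delta_n)n}$;
- some field $\mathbf P$ with $\Omega(n)$ values equal to $\hat1$ has gain at least $(\gamma_0-\delta_n)n$.

Let $\mathcal C$ be the set of gluings with score at least $(\gamma_0-\delta_n)n$ in $G(s_0)$, replaced by $\emptyset$ if it has more than $n^{2\delta_nn}$ members. It is $\mathcal F_{s_0}$-measurable.

On the event above, choose $\mathbf P$ as a function of $(\pi,G(s_0))$, and let $U=\{v:P_v=\hat1\}$. Then $R_{\mathbf P}\in\mathcal C$. Off this event, put $U=\emptyset$.

### Step 2: the posterior predicts what any candidate predicts

For $R\in\mathcal C$, call the arrival of $y$ at time $t\in(s_0,s_2]$ an *$R$-surprise* if $y$ is $R$-equivalent to an earlier arrival and $p_{t-}(y)<n^{-\varepsilon}$.

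Stop counting if $|G(t)|$ exceeds $m\lambda n$, which has exponentially small probability. Until then, (F2) shows that $R$-surprises occur at total rate $O(n^{1-\varepsilon})$. Given $\mathcal F_{s_0}$, their number is therefore dominated by a Poisson variable with mean $O(n^{1-\varepsilon})$. For large $n$, it reaches $k=\lceil\sqrt{\delta_n}\,n\rceil$ with probability at most $n^{-\varepsilon k/2}$. A union bound over $\mathcal C$ shows that the largest number of surprises of any candidate has mean $o(n)$.

Let $M_t$ be the set of parent edges inside $U$ that have a copy in $G(t)$ and whose copy $y$ in $V_1$ satisfies $p_t(y)<n^{-\varepsilon}$. Such a $y$ has not yet arrived, and its arrival would be an $R_{\mathbf P}$-surprise. By (F1),
$$\mathbb E\int_{s_0}^{s_2}|M_t|\,dt=o(n).\tag{9}$$

### Step 3: jumps of the posterior give short lists

Let $\mathcal N$ be the set of pairs of slots $(y,z)$ such that $z$ arrives at some time $t\le s_2$ and
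$$p_t(y)-p_{t-}(y)\ge n^{-\varepsilon}/2 .$$
The observer can compute $\mathcal N$. For each $y$, the expected sum of the squared jumps of the martingale is at most $\mathbb E\,p_{s_2}(y)^2\le\lambda/n$. Hence $\mathbb E|\mathcal N|=O(n^{1+2\varepsilon})$.

For $j\ge2$, call a parent edge inside $U$ *$j$-fresh* if its first copy to arrive lies in $V_j$ and arrives during $(s_1,s_2]$. Write $z$ for that copy, $t$ for its arrival time, and $y$ for the copy in $V_1$. We claim that $(y,z)\in\mathcal N$ for all but an expected $o(n)$ fresh edges.

*Just before the arrival.* At any time, the expected number of slots $y$ with $p_t(y)\ge n^{-\varepsilon}/2$ is $O(n^{1+\varepsilon})$. By (F3), an unseen pair receives its first copy at rate $O(1/n)$. So only $O(n^\varepsilon)$ fresh edges, in expectation, have $p_{t-}(y)\ge n^{-\varepsilon}/2$.

*Just after the arrival.* Condition on $\pi$, the parent graph and $\mathcal F_{s_0}$. Then $M_t$ is a function of $(t,G(t))$, and the remaining arrival times are i.i.d. uniform on $(s_0,1]$. Conditioning one of them to equal $t$, or to be at most $t$, gives the same law of $G(t)$. So the expected number of arrivals at times $t\in(s_1,s_2]$ whose parent edge lies in $M_t$ equals
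$$\int_{s_1}^{s_2}\frac{\mathbb E\,\#\{z\in G(t)\setminus G(s_0):\text{the parent edge of }z\text{ is in }M_t\}}{t-s_0}\,dt .$$
The numerator is at most $m\,\mathbb E|M_t|$, so the integral is $o(n)$ by (9). All other fresh edges have $p_t(y)\ge n^{-\varepsilon}$. This proves the claim.

Let $\mathcal L_j\subseteq V_1\times V_j$ consist of the pairs $(x,x')$ with $x\in y$ and $x'\in z$ for some $(y,z)\in\mathcal N$. W.h.p. $|\mathcal L_j|\le n^{1+3\varepsilon}$, so only $o(n)$ vertices lie in more than $n^{4\varepsilon}$ pairs of $\mathcal L_j$. Delete all pairs containing such a vertex.

By (F3) at time $s_1$ and (F4), w.h.p. $\Omega(n)$ elements of $U$ are incident to a $j$-fresh edge for every $j\ge2$. By the claim, the set
$$U'=\{v\in\pi:(v^1,v^j)\in\mathcal L_j\text{ for all }j\ge2\}$$
has $\Omega(n)$ elements w.h.p.

### Step 4: from lists to an alignment

Let $G'=G(s)\setminus G(s_2)$. Call an oriented slot $(x,\tilde x)$ in $V_1$ *compatible* with an oriented slot $(x',\tilde x')$ in $V_j$ if $(x,x')$ and $(\tilde x,\tilde x')$ both lie in $\mathcal L_j$.

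For each oriented edge of $G'$ in $V_1$, choose a compatible oriented edge of $G'$ in every other $V_j$, if possible, and record the tuple of the $m$ initial vertices. Let $\mathcal T$ be the set of recorded tuples. W.h.p. $|\mathcal T|=O(n)$.

Condition on $\pi$ and $\mathcal F_{s_2}$. Call an ordered pair $(u,v)$ in $U'$ *complete* if it is unseen at time $s_2$ and all its copies lie in $G'$. By (F3) and (F4), w.h.p. $\Omega(n)$ distinct $u$ begin a complete pair. For a complete pair, the tuple $u$ is recorded unless, for some $j$, the edge $(u^1,v^1)$ is compatible with an oriented edge of $G'$ in $V_j$ other than $(u^j,v^j)$. There are two cases.

- The competitor is $(v^j,u^j)$. Only $O(n^{1+4\varepsilon})$ pairs have $(u^1,v^j)\in\mathcal L_j$, and each is complete with probability $O(1/n)$.
- The competitor is a copy of a different pair. Its presence is then independent of the completeness of $(u,v)$. Each oriented slot is compatible with at most $n^{8\varepsilon}$ pairs $(u^1,v^1)$. So the expected number of these failures is $O(n^{8\varepsilon-1}\,\mathbb E|G'|)=O(n^{8\varepsilon})$.

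Both contributions are $o(n)$. Hence there are constants $c,C>0$ such that w.h.p. $|\mathcal T|\le Cn$ and $|\mathcal T\cap\pi|\ge cn$.

Finally, keep each tuple of $\mathcal T$ independently with probability $1/2$, and discard every kept tuple that shares a vertex with another kept tuple. Each tuple meets at most $m$ members of $\pi$. So at least $cn/2$ members of $\mathcal T\cap\pi$ meet at most $2mC/c$ other tuples of $\mathcal T$, and each of these survives with probability bounded below.

One coin changes the number of surviving members of $\pi$ by at most $m$. By the bounded differences inequality, $\Omega(n)$ of them survive w.h.p. The surviving tuples are disjoint, so they extend to an alignment $\hat\pi$. Its overlap is at least a positive constant w.h.p. ∎

## 6. Locating the threshold

We prove Theorem 3. The constant field $P_v=\hat1$ and Proposition 4 give
$$\gamma\ge\frac\lambda2\bigl(ms-1+(1-s)^m\bigr)-(m-1).$$
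This proves the second bound in the theorem, and in particular $\lambda_c<\infty$.

### The inequality $\lambda_c>1/\kappa$

Let $m\ge3$, and suppose that $\lambda_c\kappa\le1$. For $\lambda>\lambda_c$, let $P\sim\mu_*$ and let $B$ be the block containing $1$. Put $a=\Pr(|B|\ge2)>0$ and $b=\Pr(P=\hat1)$.

The number of terms in (1) in which $1$ is not a singleton is Poisson, with mean
$$\lambda s\,\mathbb E\bigl[1-(1-s)^{|B|-1}\bigr]\le\lambda\bigl(\kappa a-\kappa'(a-b)\bigr),\qquad\kappa'=s^2(1-s)^{m-2}.$$
Therefore
$$a\le1-e^{-\lambda\kappa a}\qquad\text{and}\qquad a\le\lambda\bigl(\kappa a-\kappa'(a-b)\bigr).\tag{10}$$
The first inequality forces $a\to0$ as $\lambda\downarrow\lambda_c$.

The join in (1) equals $\hat1$ only if one term equals $\hat1$ or at least two terms differ from $\hat0$. Hence $b\le\lambda s^mb+(\lambda ma)^2$. Since $\lambda_cs^m\le s^m/\kappa\le s^{m-2}<1$, we get $b=O(a^2)$ as $\lambda\downarrow\lambda_c$.

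Divide the second inequality in (10) by $a$ and let $\lambda\downarrow\lambda_c$. This gives $1\le\lambda_c(\kappa-\kappa')<1$, a contradiction.

### Three graphs

Let $m=3$ and $\alpha=\lambda s^2\le1$. A permutation-invariant law is determined by $x=\Pr(1\text{ and }2\text{ share a block})$ and $b=\Pr(P=\hat1)$.

In (1), the number of terms equal to $\hat1$ is Poisson with mean $w=\alpha sb$. The number of terms joining exactly one given pair is Poisson with mean $u=\alpha(x-sb)$. Put $E_2=e^{-2u-w}$ and $E_3=e^{-3u-w}$. The fixed-point equations are
$$x=1-2E_2+E_3,\qquad b=1-3E_2+2E_3 .$$
At a fixed point, $\Phi$ equals
$$\Psi(x,b)=\frac\alpha2\bigl(6x-3x^2-2sb+sb^2\bigr)-2+3E_2-E_3 .$$
Differentiating gives
$$\partial_x\Psi=3\alpha(1-2E_2+E_3-x),\qquad\partial_b\Psi=\alpha s\,(b-1+3E_2-2E_3).$$

On $0\le b\le x/s$ we have $u,w\ge0$ and $E_3\le E_2\le1$. So $\partial_b^2\Psi\ge\alpha s(1-\alpha s)>0$ there. Also, $\partial_b\Psi\le0$ at $b=0$ and $\partial_b\Psi\ge0$ at $b=x/s$. Hence $\partial_b\Psi$ has a unique zero $b(x)$ in this interval, and $b(x)$ minimizes $\Psi(x,\cdot)$.

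The invariant fixed points correspond exactly to the critical points of $\psi(x)=\Psi(x,b(x))$. Since $\psi(0)=\psi'(0)=0$ and $\psi'(1)<0$, we obtain the explicit formula
$$\gamma=\max_{0\le x\le1}\ \min_{0\le b\le x/s}\Psi(x,b).\tag{11}$$

*Lower bound.* We have $\psi(x)\le\Psi(x,0)=g(\alpha x)-\frac32\alpha x^2$, where $g(z)=3z-2+3e^{-2z}-e^{-3z}$. Here $g(0)=g'(0)=0$ and $g''(z)=12e^{-2z}-9e^{-3z}\le256/81$. Thus
$$\psi(x)\le\alpha x^2\Bigl(\frac{128}{81}\alpha-\frac32\Bigr),$$
and $\gamma=0$ for $\alpha\le243/256$.

*Upper bound.* Take $\alpha=1$ and let $x\downarrow0$. The equation for $b(x)$ reads $b=sb+O(x^2)$, so $b(x)=O(x^2)$ and $u=x+O(x^2)$. Since $u+w=x$,
$$1-2E_2+E_3=1-e^{-x}\bigl(1-(1-e^{-u})^2\bigr)=x+\tfrac12x^2+O(x^3).$$
So $\psi'(x)>0$ for small $x>0$, and $\gamma(1/s^2,s)>0$. By continuity, $\lambda_c(3,s)<1/s^2$.

Finally, a field for three graphs extends by singletons to a field for $m$ graphs with the same gain. Hence $\lambda_c(m,s)\le\lambda_c(3,s)<1/s^2$ for all $m\ge3$. ∎
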